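\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\DeclareMathOperator{\Csp}{CSP}
\newcommand{\CspM}{\Csp_{\mathrm M}}
\DeclareMathOperator{\dist}{dist}

\title{A dichotomy for semilinear expansions of max-atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky and Mamino proved that constraint satisfaction for tropically
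convex semilinear relations is in $\NP\cap\coNP$, and left open whether
the same holds for all max-closed semilinear relations. We determine how
far their theorem extends. We introduce the class of \emph{tame}
relations, which contains the tropically convex relations, the unary
semilinear relations, and the finite max-closed relations. Tame
constraints reduce to simple stochastic games. They are therefore in
$\NP\cap\coNP$ and, by recent algorithms for these games, solvable in
quasipolynomial time. The class is maximal: together with max-atoms and a
constant, any semilinear relation that is not tame gives an $\NP$-complete
problem. In particular, max-closed semilinear constraint satisfaction is
$\NP$-complete. Finally, we prove that every expansion of the max-atoms
problem by finitely many semilinear relations either reduces to simple
stochastic games or is $\NP$-complete, and we give a decidable criterion
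that separates the two cases.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A subset of $\Q^n$ is \emph{semilinear} if it is a Boolean combination of
half-spaces with rational coefficients. These sets are closed under
first-order definitions~\cite{FR}. For a finite set $\Gamma$ of relations
over~$\Q$, the constraint satisfaction problem $\Csp(\Gamma)$ asks whether
a given conjunction of atomic formulas over $\Gamma$ has a solution. If
$\Gamma$ is semilinear, then this problem is in~$\NP$: one guesses a
polyhedron for each constraint and solves a linear program.

A \emph{max-atom} is a constraint of the form $x\le\max(y,z)+c$.
Satisfiability of max-atoms is polynomial-time equivalent to solving mean
payoff games~\cite{BNR,MSS}. This article is about the following
extensions of that problem.

\medskip
\noindent $\CspM(\Gamma)$\\
INSTANCE: a finite set of constraints, each of which is an atomic formula
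over~$\Gamma$ or a max-atom with $c\in\Q$ written in binary\\
QUESTION: do the constraints have a common solution over~$\Q$?
\medskip

A relation is \emph{max-closed} if it is preserved by the componentwise
maximum. It is \emph{tropically convex} if it is also invariant under
adding the same number to all coordinates. A \emph{primitive positive}
(pp) formula is an existentially quantified conjunction of atomic
formulas. Bodirsky and Mamino~\cite{BM} showed that the max-closed and the
tropically convex semilinear relations are those with a pp-definition in
\[
\Gamma_0=\{<,\{1\},\{-1\},S_1,S_2,M_0\}
\qquad\text{and}\qquad
\Gamma_t=\{<,T_1,T_{-1},S_3,M_0\}
\]
respectively. Here $S_1$, $S_2$, $S_3$, $T_{\pm1}$, and $M_0$ stand for
\[
2x\le y,\quad x\le y+z,\quad x\le\tfrac{y+z}2,\quad x\le y\pm1,\quad
x\le\max(y,z).
\]
Their main theorem states that $\Csp(\Gamma_t)$ is in $\NP\cap\coNP$, also
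when constraints $x=c$ are allowed. They left open whether
$\Csp(\Gamma_0)$ is in $\coNP$, and later listed the max-closed relations
as a candidate for a maximal polynomial-time class~\cite{BMmedian}.

Subsequent progress has concerned the tropically convex case. Allamigeon,
Gaubert, and Skomra~\cite{AGS} related it to non-Archimedean semidefinite
programming. Bodirsky, Loho, and Skomra~\cite{BLS} reduced max-plus-average
constraints to ordinary semidefinite feasibility. In 2026, quasipolynomial
algorithms for turn-based stochastic games appeared in preprints of
OpenAI~\cite{OAI} and of Soleymani and Farina~\cite{SF}. By a routine
reduction, recalled in Lemma~\ref{lem:oracle}, they also solve
$\Csp(\Gamma_t)$. These algorithms work with operators that are
nonexpansive in the maximum norm. They do not directly apply to constraints
with jumps, such as $x\in\{0,1\}$, or to expanding constraints, such as
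$x\le2y$.

Several neighbouring problems are known to be $\NP$-hard: monotone linear
inequalities over the integers~\cite{Lag}, systems of \emph{equations} with
$\min$, $\max$, and nonnegative coefficients~\cite{CLSS}, and extremal
fixed points of arbitrary polynomial-time monotone maps~\cite{EPRY}. None
of these is a max-closed semilinear CSP. Complete classifications of
semilinear CSPs are known for the expansions of linear
programming~\cite{BJO} and of addition~\cite{JT}. We obtain such a
classification for the expansions of max-atoms.

\section{Results}
\noindent
We compare vectors componentwise. For $J\subseteq\{1,\dots,n\}$ we write
$\one_J$ for the indicator vector of~$J$, and $\one$ is the all-ones
vector. An index $k$ is a \emph{head} of $Q\subseteq\Q^n$ if $x\in Q$,
$x\le y$, and $x_k=y_k$ imply $y\in Q$. A \emph{headed} relation is a
semilinear relation with a distinguished head. Headed relations are
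max-closed. For any semilinear $R$, the relation
\[
R_k=\{y \mid \exists x\in R\ (x\le y\wedge x_k=y_k)\}
\]
has head~$k$, and $R$ is max-closed if and only if $R=\bigcap_kR_k$.

\begin{definition}
Let $Q$ have head $k$, and let $k\in J$. A point $w$ is a
\emph{$J$-exit} of~$Q$ if for all sufficiently small $\eps>0$
\[
w-\eps\one_J\notin Q\qquad\text{and}\qquad
\big(w\in Q\ \text{ or }\ w+\eps\one_J\in Q\big).
\]
A \emph{ramp} of $Q$ is a segment $\{w+sv\mid 0\le s\le1\}$ that consists
of $J$-exits for some fixed $J\ni k$, where $v\ge0$ and $v_j>0$ for all
$j\in J$. A relation is \emph{tame} if it is a finite intersection of
headed relations without ramps.
\end{definition}

\begin{example}\label{ex:tame}
The following relations are tame (Section~\ref{sec:geometry}).
\begin{enumerate}
\item All tropically convex semilinear relations.
\item All unary semilinear relations and all finite max-closed relations.
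\item Every disjunction $\bigvee_i a_i^\top x\succ_i c_i$, with
${\succ_i}\in\{\ge,>\}$, in which negative coefficients occur at only one
variable, and each $a_i$ either is nonnegative or has coefficient sum at
most~$0$.
\end{enumerate}
Tropically convex relations and constants are preserved by
$(x,y)\mapsto\max(x,y-c)$ for $c\ge0$, and $\{0,1\}$ is not. So tame
relations go beyond everything that is pp-definable in the language of the
main theorem of~\cite{BM}.
\end{example}

\begin{example}
The relation $x\le2y$, with head $x$, has the ramp $(2s,s)$. The relation
\[
2x<y+z\ \vee\ (2x=y+z\wedge y\le2z)
\]
has the ramp $(3s,4s,2s)$, although its topological closure is~$S_3$. If
$y\le2z$ is replaced by $y\ne2z$, then there are no exits at all, and the
relation is tame.
\end{example}

We say that a problem \emph{reduces to games} if it has a polynomial-time
Turing reduction to Condon's simple stochastic games~\cite{Condon}. Such a
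problem is in $\NP\cap\coNP$, because the games are, and this class is
closed under Turing reductions. Our first result extends the main theorem
of~\cite{BM} (Section~\ref{sec:algorithm}).

\begin{theorem}\label{th:tame}
If $\Gamma$ is a finite set of tame relations, then $\CspM(\Gamma)$ reduces
to games. In particular, it is in $\NP\cap\coNP$.
\end{theorem}

The algorithm of~\cite{OAI} solves stochastic mean payoff games of binary
size $L$ in time $2^{O(\log^2L)}$. Hence the same bound holds for every
problem that reduces to games. This bound is our only use of the 2026
preprints.

The second result answers the question left open in~\cite{BM}. The answer
is negative unless $\NP=\coNP$ (Section~\ref{sec:hard}).

\begin{theorem}\label{th:hard}
The problem $\Csp(\Gamma_0)$ is $\NP$-complete. This holds already for the
relations $\{1\}$, $\{-1\}$, $x\le y+z$, and $x\le\max(y,z)$.
\end{theorem}

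Our main result shows that Theorem~\ref{th:tame} is optimal, and classifies
all semilinear expansions of max-atoms (Sections~\ref{sec:maximal}
and~\ref{sec:dichotomy}). The relations need not be max-closed or
topologically closed.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a finite set of semilinear relations. Then $\CspM(\Gamma)$
reduces to games or is $\NP$-complete. If $\Gamma$ contains $\{0\}$, then
the first alternative holds when all relations of $\Gamma$ are tame, and
the second holds otherwise.
\end{theorem}

The criterion for arbitrary $\Gamma$ is stated in
Theorem~\ref{th:criterion}.

\begin{corollary}\label{cor:main}
Let $\Gamma\supseteq\Gamma_t$ be a finite set of semilinear relations. Then
$\Csp(\Gamma)$ is polynomial-time Turing equivalent to simple stochastic
games, or it is $\NP$-complete.
\end{corollary}

The algorithm solves a sequence of tropically convex relaxations. Each one
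is built from the usual description of a tropical convex hull by
sectors~\cite{DS}. As in the algorithm for restricted Horn formulas
in~\cite[Section~6]{BM}, progress is measured by inequalities with
nonnegative coefficients that become unsatisfiable. The hardness proofs use
repeated reflections, a device familiar from small extended
formulations~\cite{BN,KP}. The point here is that the \emph{difference} of
two numbers can be reflected by a \emph{monotone} operation on the pair.

\section{A Geometric Characterization of Tameness}
\label{sec:geometry}
\noindent
A \emph{polyhedron} is a finite intersection of open or closed half-spaces.
We often use that a semilinear subset of a line is a finite union of points
and intervals.

\begin{definition}
Let $Q$ have head $k$. A \emph{set of walls} for $Q$ is a finite set $W$ of
affine functions $x\mapsto h^\top x-c$ with $h\ge0$, such that for each
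$J\ni k$, every $J$-exit is a zero of some function in $W$ with
$h^\top\one_J>0$.
\end{definition}

\begin{lemma}\label{lem:walls}
A headed relation has no ramp if and only if it has a set of walls. This
property is decidable.
\end{lemma}
\begin{proof}
If $h\ge0$ and $h^\top\one_J>0$, then $h^\top v>0$ for the direction $v$ of
any ramp of $J$-exits. So finitely many such functions vanish at only
finitely many points of the ramp, and walls exclude ramps.

Conversely, fix $J\ni k$. The set of $J$-exits is first-order definable,
hence a finite union of nonempty polyhedra. Let $\Pi$ be one of them, and
let $U$ be the linear space parallel to its affine hull. If $U$ contains a
vector $v\ge\one_J$, then a short segment in direction $v$ from a relative
interior point of $\Pi$ is a ramp. Otherwise, Farkas' lemma gives a vector
$h\ge0$ orthogonal to $U$ with $h^\top\one_J>0$. Then $h^\top x$ is
constant on $\Pi$, which provides a wall for $\Pi$. All these steps are
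effective.
\end{proof}

\begin{observation}\label{obs:invariant}
A headed relation $Q$ that is invariant under adding multiples of $\one$
has no exits.
\end{observation}
\begin{proof}
Let $J$ contain the head. If $x\in Q$ and $c>0$, then $x-c\one\in Q$.
Raising the coordinates outside $J$ gives $x-c\one_J\in Q$.
\end{proof}

\begin{proof}[Proof of the claims in Example~\ref{ex:tame}]
For (1), apply Observation~\ref{obs:invariant} to each $R_k$. For (2), a
unary relation has finitely many exits, and if $R$ is finite, then the
functions $x_k-a_k$ with $a\in R$ are walls for~$R_k$.

For (3), take as head $k$ the variable at which negative coefficients are
allowed. If $w$ is a $J$-exit, then some literal $a^\top x\succ c$ holds at
$w$ or at $w+\eps\one_J$, and fails at $w-\eps\one_J$, for all small
$\eps>0$. Thus $a^\top w=c$ and $a^\top\one_J>0$. Since $k\in J$, we have
$a^\top\one\ge a^\top\one_J>0$, and so $a\ge0$. Hence the literals with
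nonnegative coefficients provide a set of walls.
\end{proof}

A \emph{descent} for a relation with head $k$ is a polygonal path with
finitely many segments, each of direction $-\one_J$ for some $J\ni k$. The
set $J$ may vary from one segment to the next.

\begin{lemma}\label{lem:descent}
Let $W$ be a set of walls for $Q$, and let $\pi$ be a descent that starts
in~$Q$. If every function in $W$ has constant sign (negative, zero, or
positive) along $\pi$, then all but finitely many points of $\pi$ are
in~$Q$.
\end{lemma}
\begin{proof}
Otherwise there is a first point $w$ of $\pi$ that is immediately followed
by an open segment outside $Q$, say of direction $-\one_{J'}$. If $w\in Q$,
then $w$ is a $J$-exit for $J=J'$.

If $w\notin Q$, then $w$ is not the starting point. So it is preceded on
$\pi$ by points $w+\eps\one_{J''}$, and these lie in $Q$ for small $\eps$
by the choice of~$w$. Put $J=J'\cup J''$. The head belongs to both $J'$ and
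$J''$, so $w+\eps\one_J\in Q$ and $w-\eps\one_J\notin Q$. Again $w$ is a
$J$-exit.

In both cases some wall $h^\top x-c$ vanishes at $w$ and has
$h^\top\one_J>0$. It is then nonconstant on a segment of $\pi$ adjacent to
$w$, so its sign is not constant.
\end{proof}

\section{Complexity of Tame CSPs}
\label{sec:algorithm}
\noindent
In this section we prove Theorem~\ref{th:tame}. We use the following known
results about turn-based stochastic mean payoff games with data in binary.

\begin{fact}\label{fact:games}
Let each component of $o\colon\Q^n\to\Q^n$ be a maximum or a minimum of
terms $x_j+c$, or a convex combination of variables plus a constant.
\begin{enumerate}
\item One can construct in polynomial time a stochastic mean payoff game
such that $x\le o(x)$ has a solution if and only if all its vertices have
nonnegative value.
\item Computing the values of such a game reduces to simple stochastic
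games~\cite{AM}.
\end{enumerate}
\end{fact}

Part (1) is contained in~\cite{BM}; see also~\cite{AGS}. Indeed, by
\cite[Lemma~4.3]{BM}, the system $x<o(x)+\eps\one$ is solvable if and only
if all values exceed $-\eps$. By the proof of \cite[Corollary~5.2]{BM},
this system is solvable for all $\eps>0$ if and only if $x\le o(x)$ is.

A \emph{tropical clause} is a possibly empty disjunction of literals
\[
x\prec\textstyle\sum_j\lambda_jy_j+c,\qquad
{\prec}\in\{\le,<\},\quad\lambda_j\ge0,\quad\sum_j\lambda_j=1,
\]
that all have the same variable $x$ on the left. We allow a special
variable $x_0$ whose value is fixed to~$0$. A \emph{tropical system} is a
conjunction of tropical clauses. Max-atoms, and upper and lower bounds on a
variable, are tropical clauses. The solution set $S$ of a tropical system
satisfies
\begin{equation}\label{eq:convex}
a,b\in S,\ c\ge0\quad\Longrightarrow\quad\max(a,b-c\one)\in S.
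\end{equation}

A \emph{box} is a product of sets of the form $\Q$, $(-\infty,u]$, or
$(-\infty,u)$. If $S$ is nonempty, then its downward closure is a box,
because $S$ is max-closed. We call it the box of the system.

\begin{lemma}\label{lem:oracle}
With an oracle for simple stochastic games, one can decide in polynomial
time whether a tropical system is satisfiable and, if so, compute its box.
\end{lemma}
\begin{proof}
Suppose that a system of size $L$ has a solution. Choose a true literal in
each clause, and maximize the common slack $\eps\le1$ of the chosen strict
literals. This linear program has a positive optimum, which is therefore at
least $2^{-p(L)}$ for a fixed polynomial~$p$~\cite{Sch}. So replacing every
literal $A<B$ by $A\le B-2^{-p(L)}$ does not change satisfiability. By
translation invariance we may also drop the condition $x_0=0$.

Reject if there is an empty clause. Otherwise introduce a variable for each
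literal, bounded above by its right-hand side, and a variable for each
clause, bounded above by the maximum of its literal variables. Bound each
original variable $x$ by the minimum of $x$ and the variables of the
clauses that have $x$ on the left. The result has the form $x\le o(x)$, so
Fact~\ref{fact:games} applies.

The supremum of a variable $x$ over the solutions is the optimum of one of
the linear programs obtained by choosing a literal in each clause and
making it non-strict. So it is $+\infty$ or a rational number of polynomial
size. We find it by binary search with additional clauses $x\ge c$,
followed by continued fraction rounding~\cite{Sch}. One more query decides
whether it is attained.
\end{proof}

For a relation $Q$ with head $k$ and a box $B$, define the relaxation
\[
Q[B]=\{x\mid\exists b\in Q\cap B\ \exists c\ge0\
(x_k=b_k-c\ \wedge\ x\ge b-c\one)\}.
\]
It contains $Q\cap B$.

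\begin{lemma}\label{lem:relax}
For fixed $Q$, a tropical system that defines $Q[B]$ can be computed from
$B$ in polynomial time. Its number of literals is bounded in terms of~$Q$.
Its linear parts belong to a finite set that depends only on~$Q$. Its
constants are values, at the finite bounds of $B$, of affine functions from
a finite set that depends only on~$Q$.
\end{lemma}
\begin{proof}
Put $d_0=x_0-x_k$ and $d_j=x_j-x_k$ for $j\ne k$. Then $x\in Q[B]$ if and
only if some $b\in Q\cap B$ satisfies $-b_k\le d_0$ and $b_j-b_k\le d_j$
for all $j\neq k$. Write $Q$ as a union of polyhedra. For each of them, and
each of the $3^n$ shapes of $B$, eliminate $b$ by the Fourier--Motzkin
method, treating the bounds of $B$ as parameters.

This only forms nonnegative combinations of inequalities. So every
resulting inequality is a lower bound on a nonnegative combination of the
$d_j$. If all its coefficients are zero, we evaluate it. Otherwise we
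divide by the sum of the coefficients and obtain a literal with $x_k$ on
the left. Finally we pass to conjunctive normal form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tame}]
We may assume that the relations in $\Gamma$ are headed and have no ramps.
Fix a set of walls for each. Let $\Phi$ be an instance of size $L$ with
variable set~$V$. A \emph{proper} constraint is one that uses a relation
from~$\Gamma$. Since equality is expressible by max-atoms, we may assume
that no variable occurs twice in a proper constraint.

For a box $B\subseteq\Q^V$, let $\Psi_B$ be the tropical system that
consists of the max-atoms of $\Phi$, the bounds of $B$, and the relaxation
$Q[B]$ of each proper constraint. Here $B$ is projected to the variables of
the constraint.

For each proper constraint $Q(\bar x)$ and each wall $\omega$ of $Q$, we
call the inequalities $\omega(\bar x)\ge0$ and $\omega(\bar x)>0$
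\emph{guards}. There are $O(L)$ guards, and each defines an upward closed
set. A guard \emph{meets} a box if some point of the box satisfies it. A
proper constraint with head variable $x$ is \emph{blocked} in a box if $x$
has a maximum $u_x$ in the box, and no point of the box with $x=u_x$
satisfies the constraint. Both properties can be tested in polynomial time.

\medskip
\begin{center}
\fbox{\begin{tabular}{l}
Decide($\Phi$)\\
$B:=\Q^V$; $\Psi:=\Psi_B$\\
Repeat\\
\quad If $\Psi$ has no solution, reject.\\
\quad Let $B'$ be the box of $\Psi$.\\
\quad (i) If some guard meets $B$ but not $B'$:\\
\quad\qquad $B:=B'$; $\Psi:=\Psi_B$.\\
\quad (ii) Else, if a constraint with head variable $x$ is blocked in $B'$:\\
\quad\qquad add the clause $x<u_x$ to $\Psi$.\\
\quad (iii) Else accept.
\end{tabular}}
\end{center}
\medskip

Throughout, every solution of $\Phi$ satisfies $\Psi$, and every solution
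of $\Psi$ lies in~$B$. So $B'\subseteq B$, and rejection is correct.

\emph{Running time.} Each step (i) decreases the number of guards that
meet~$B$, so there are $O(L)$ such steps. Suppose that $\Psi$ is still
satisfiable after a step (ii), and let $a$ be a solution. For each solution
$b$ of the previous system and each $c>0$, the point $\max(a,b-c\one)$
solves the new system, by~\eqref{eq:convex}. So no supremum changes, and
the set of variables that attain their supremum shrinks strictly. Hence at
most $|V|$ steps (ii) occur in a row, and the number of iterations is
polynomial.

The linear parts of all literals come from a fixed finite set. Suppose that
the constants in $\Psi$ have a common denominator $D$ and absolute value at
most $M\ge1$. By Cramer's rule, the finite bounds of $B'$ have a common
denominator at most $D\,2^{q(L)}$ and absolute value at most $M\,2^{q(L)}$,
for a polynomial $q$ that depends only on~$\Gamma$. By
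Lemma~\ref{lem:relax}, bounds of the same form hold for the constants of
the next system. So bit lengths grow by an additive polynomial term in each
iteration, and they remain polynomial.

\emph{Acceptance is correct.} Suppose that the algorithm reaches (iii). Let
$S$ be the solution set of $\Psi$, and let $A$ be the set of variables that
have a maximum in~$B'$. Every finite subset of $B'$ has an upper bound in
$S$. Since neither (i) nor (ii) applies, there is therefore a point
$z\in S$ that
\begin{itemize}
\item attains the maximum of each variable in $A$,
\item satisfies all guards that meet $B$, and
\item satisfies all proper constraints whose head variable is in $A$.
\end{itemize}
Choose $z'\in S$ with $z'\ge z$ and $z'_x>z_x$ for all $x\notin A$. For a
sufficiently small $\eps_0>0$ and all $\eps\in[0,\eps_0]$ we have
\[
z^\eps:=z'-\eps\one_{V\setminus A}=\max(z,z'-\eps\one)\in S.
\]
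All these points satisfy the max-atoms of $\Phi$. They also satisfy the
proper constraints with head variable in $A$, since they are above $z$ and
agree with $z$ on~$A$.

Now consider a proper constraint $Q$ whose head variable is not in~$A$.
Restrict all vectors to its variables, and let $k$ be the head. Since
$z'\in Q[B]$, there are $b\in Q\cap B$ and $c\ge0$ with $z'_k=b_k-c$ and
$z'\ge b-c\one$. Replacing $b$ by $\max(b,z')$ preserves these properties,
so we may assume $b\ge z'$.

Follow the path $\max(z',b-t\one)$, $0\le t\le c$, from $b$ to $z'$, and
then the path $z^\eps$, $0\le\eps\le\eps_0$. This is a descent that starts
in~$Q$. Its points lie in $B$ and above $z$, so they satisfy exactly those
guards of the constraint that meet~$B$. Thus each wall of $Q$ has constant
sign along it. By Lemma~\ref{lem:descent}, $z^\eps\in Q$ for all but
finitely many~$\eps$.

There are finitely many constraints, so some $z^\eps$ satisfies $\Phi$.
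\end{proof}

\section{Hardness of Max-closed CSPs}
\label{sec:hard}
\noindent
A \emph{circuit} is built from inputs and rational constants with the gates
$\min$, $\max$, and $x\mapsto x+c$. It computes a nondecreasing function
$f$. The relation $y\le f(\bar x)$ has a pp-definition of linear size from
max-atoms and the constant~$0$: introduce a variable for each gate, and
bound it above by the operation of the gate applied to the variables of its
arguments. By monotonicity no gate variable can exceed the true value of
its gate, and the true values are feasible.

\begin{lemma}\label{lem:fold}
Given a rational $P>0$ and $d\ge1$ in unary, one can construct in
polynomial time a circuit $F_P$ such that
\[
F_P(p,q)=\frac{p+q+\dist(p-q,P\Z)}2\qquad\text{whenever }|p-q|\le2^dP.
\]
\end{lemma}
\begin{proof}
First replace $(p,q)$ by $(\max(p,q),\min(p,q))$. Then, for
$D=2^{d-1}P$, $2^{d-2}P$, \dots, $P/2$ in turn, apply
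\[
(p,q)\mapsto\big(\min(p,q+D),\ \max(q,p-D)\big).
\]
This step preserves $p+q$. It sends a difference $e=p-q\in[0,2D]$ to
$\min(e,2D-e)\in[0,D]$. Since $2D\in P\Z$, it also preserves the distance
of the difference from~$P\Z$. The final difference lies in $[0,P/2]$, so it
equals that distance. Output the final value of~$p$.
\end{proof}

\begin{lemma}\label{lem:sat}
Given a 3-CNF formula $\varphi$ with $d\ge1$ variables and a rational
$u>0$, one can construct in polynomial time a circuit $f$ with the
following properties.
\begin{enumerate}
\item If $f(y)>y/2$ for some $y\in[0,2^du]$, then $\varphi$ is satisfiable.
\item If $\varphi$ is satisfiable, then there is an integer $0\le K<2^d$
such that $f(y)\ge y/2+u/4$ at $y=(K+\frac12)u$.
\end{enumerate}
If $u=4$, then all constants in $f$ are integers.
\end{lemma}
\begin{proof}
Number the Boolean variables $0,\dots,d-1$. We read the value of variable
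$j$ from the binary digit of weight $2^j$ of $\lfloor y/u\rfloor$. Put
$P=2^{j+1}u$. With the positive and the negative literal of variable $j$ we
associate the circuits
\[
\Lambda_+(y)=F_P(y,P/4)-P/4,\qquad \Lambda_-(y)=F_P(y,-P/4).
\]
For $y\in[0,2^du]$, Lemma~\ref{lem:fold} gives
\[
\Lambda_\pm(y)=\frac y2+\frac{\dist(y\mp P/4,P\Z)-P/4}2.
\]
So $\Lambda_+(y)>y/2$ if and only if $y\bmod P$ lies in $(P/2,P)$, and
$\Lambda_-(y)>y/2$ if and only if it lies in $(0,P/2)$. In either case the
corresponding literal is true. Conversely, suppose that $y=(K+\frac12)u$
and the literal is true. Then $y\bmod P$ lies in the corresponding
interval, at distance at least $u/2$ from its endpoints, so
$\Lambda_\pm(y)\ge y/2+u/4$.

Let $f$ be the minimum, over the clauses, of the maximum of the circuits of
their literals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Take $f$ from Lemma~\ref{lem:sat} with $u=4$, and consider the system
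\[
0\le y\le2^{d+2},\qquad y\le x+x,\qquad x+1\le f(y).
\]
A solution has $f(y)>y/2$, so $\varphi$ is satisfiable. If $\varphi$ is
satisfiable, then $y=4K+2$ and $x=y/2$ give a solution.

It remains to express the system with the four given relations. The order
$x\le y$ is $M_0(x,y,y)$, and $0\le y$ is $S_2(1,y,1)$. For an integer $c$,
the bound $z\le c$ has a pp-definition of size $O(\log(|c|+2))$ from $S_2$
and $\pm1$, by repeatedly doubling and adding $\pm1$. Finally, $x\le y+c$
is $\exists z\,(z\le c\wedge S_2(x,y,z))$.
\end{proof}

\section{Maximality of Tame Relations}
\label{sec:maximal}
\noindent
We now show that every ramp causes hardness. To cover languages without
constants, we let a variable close to $0$ take the place of the
constant~$0$. The case $\kappa=0$ below is the one in which the constant
itself is available.

\begin{definition}
Let $\kappa\in\{-1,0,1\}$. A set $\Gamma$ is \emph{$\kappa$-anchored} if,
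given a rational $\delta>0$, one can compute in polynomial time a
pp-definition over $\Gamma$ and max-atoms of a set $Z_\delta$ with
\[
\{\kappa\eps\mid0<\eps<\delta\}\subseteq Z_\delta\subseteq
\{\kappa\eps\mid0\le\eps\le\delta\}.
\]
A semilinear relation $R$ is \emph{$\kappa$-regular} if for every $p$ we
have $p\in R$ if and only if $p+\kappa\eps\one\in R$ for all sufficiently
small $\eps>0$.
\end{definition}

\begin{theorem}\label{th:maximal}
Let $\Gamma$ be $\kappa$-anchored. Suppose that it contains a
$\kappa$-regular relation that is not max-closed, or a $\kappa$-regular
headed relation with a ramp. Then $\CspM(\Gamma)$ is $\NP$-hard.
\end{theorem}

The first case is a variant of the maximality arguments in~\cite{JC}
and~\cite[Section~7]{BM}.

\begin{proof}[Proof for a relation that is not max-closed]
Let $p,q\in R$ with $\max(p,q)\notin R$. Choose $\delta$ such that
$\max(p,q)+\kappa\eps\one\notin R$ for $0\le\eps\le\delta$. We reduce from
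3-SAT, using one variable $z\in Z_\delta$. For each Boolean variable,
introduce variables $\alpha,\beta\le z$ for its two literals, and require
\[
\max(p+\alpha\one,\ q+\beta\one)\in R.
\]
This is pp-definable from $R$ and max-atoms. For each clause, require that
$z$ is at most the maximum of the variables of its literals.

Since $\alpha=\beta=z$ is impossible, the literals whose variables equal
$z$ are consistent, and they satisfy every clause. Conversely, given a
satisfying assignment, take $z=\kappa\eps$ with $\eps$ small. Give the true
literals the value $z$ and the false ones a very negative value.
\end{proof}

For the second case we need two lemmas. The first puts a ramp into a normal
form. A rational number is \emph{dyadic} if its denominator is a power
of~$2$.

\begin{lemma}\label{lem:normal}
Let $Q\subseteq\Q^n$ be $\kappa$-regular, with head $1$ and a ramp. After
translating $Q$ by a suitable vector, there are a set $J\ni1$, a dyadic
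vector $v\in[0,\frac14]^n$ with $v_j>0$ for $j\in J$, and rationals
$\eta>0$ and $C\ge1$, such that the following holds. Put
$\ell(s,\theta)=sv+\theta\one_J$, and let $s\in[-1,1]$.
\begin{enumerate}
\item[(a)] If $\eps\ge0$ and $-\eta\le\theta<-C\eps$, then
$\ell(s,\theta)+\kappa\eps\one\notin Q$.
\item[(b)] For each $\tau\in(0,\eta]$ there is $\theta\in[0,\tau]$ with
$\ell(s,\theta)\in Q$.
\item[(c)] There is $a\in Q$ with $a\le-\eta\one_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{w+sv\mid0\le s\le1\}$ be a ramp of $J$-exits. Membership in
\[
X=\{(s,\theta,\eps)\mid w+sv+\theta\one_J+\kappa\eps\one\in Q\}
\]
is determined by the signs of finitely many affine functions. Choose
$s_0\in(0,1)$ so that each of them that vanishes at $(s_0,0,0)$ vanishes on
the whole $s$-axis. In a neighbourhood of $(s_0,0,0)$, the set $X$ then
coincides with $\Q\times Y$, where $Y\subseteq\Q^2$ is semilinear and
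invariant under positive scaling.

Since $w+s_0v$ is an exit, $Y$ contains $(0,0)$ or $(1,0)$, and it does not
contain $(-1,0)$. By regularity there is $C\ge1$ such that
$(-1,\eps)\notin Y$ for $0\le\eps<1/C$.

Translate $w+s_0v$ to the origin. Multiply $v$ by a small positive rational
so that it becomes dyadic, lies in $[0,\frac14]^n$, and the new range
$s\in[-1,1]$ stays inside the neighbourhood. Then (a) and (b) hold for all
small~$\eta$. Choose also $\eta\le\frac12\min_{j\in J}v_j$. Applying (b)
with $s=-1$ and $\tau=\eta$ gives a point $a$ as in (c).
\end{proof}

The second lemma says that circuits can change the multiple of an integer
$k$ that a number carries, while keeping a small offset unchanged. They
need the help of a large multiple of~$k$.

\begin{lemma}\label{lem:shift}
Given a rational $E>0$, $d\ge1$ in unary, and the data below, one can
construct in polynomial time circuits that satisfy the following identities
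for all integers $0\le k<2^d$.
\begin{enumerate}
\item For dyadic $\gamma\in[0,1]$, a circuit $h_\gamma$ with
$h_\gamma(kE)=k\gamma E$.
\item For dyadic $\alpha\in(0,1]$ and $\beta\in(0,\frac14]$, and a closed
interval $I$ of length at most $\beta E/2$, a circuit $g$ with
\[
g(k\alpha E+\tau,\ kE)=k\beta E+\tau\qquad\text{for all }\tau\in I.
\]
We call $g$ a \emph{shift from $\alpha$ to $\beta$ on $I$}.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A\ne A'$ and $P=|A-A'|$. By Lemma~\ref{lem:fold}, the circuit
$\mu(x,x')=F_P(x-c,x')+c$ satisfies
\[
\mu(kA+\tau,\ kA')=k\,\frac{A+A'}2+\tau
\qquad\text{for }\tau\in[c,c+P/2].
\]
We call this \emph{mixing} the slopes $A$ and $A'$.

For (1), $h_0$ is the constant $0$ and $h_1$ is the identity. If
$0<\gamma<1$, put $b=\lfloor2\gamma\rfloor$ and $\gamma'=2\gamma-b$. Then
$\gamma'\ne b$, and $\gamma'$ has a smaller denominator than $\gamma$. Mix
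$h_{\gamma'}$ with~$h_b$.

For (2), mix the first input repeatedly with the constant $0$ until its
slope is $\alpha'E$ with $\alpha'\le\beta$. Mix the result with
$h_{4\beta-\alpha'}$ applied to the second input, which gives the slope
$2\beta E$. Then mix once more with~$0$. In each of these steps the two
slopes differ by at least $\beta E$, so the whole interval $I$ is
preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:maximal} for a relation with a ramp]
Translates of a relation are pp-definable from it and max-atoms, so we may
assume that $Q\in\Gamma$ is as in Lemma~\ref{lem:normal}. We reduce from
3-SAT. Let $\varphi$ have $d\ge1$ variables.

The idea is to read the binary digits of a very small number $t$, one at a
time. A variable $m_i$ stores the first $i$ digits at a much larger scale.
It selects a position on the ramp, and the exit at that position tests the
next digit. In the end we can bound a variable by approximately $2t$, which
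is what the proof of Theorem~\ref{th:hard} needs.

\emph{The construction.} Fix a power $\rho$ of $\frac12$ with $\rho\le\eta$
and $\rho\le v_j/4$ for all $j\in J$. Put
\[
E_i=\rho^i,\qquad P_i=2^{-i}\rho^d\quad(0\le i\le d),\qquad
\xi=P_d/8,\qquad\delta=\xi/C.
\]
We first build a system $\Phi$ from $Q$, max-atoms, and the constant~$0$.
Its main variables are $t$, $y$, and $m_0,\dots,m_d$.

For each level $i\in\{0,\dots,d-1\}$ put $r=E_{i+1}=\rho E_i$, and note
that $P_i\le r\le\eta$. Apply Lemma~\ref{lem:shift} with $E=E_i$ to obtain
the circuits $h_\gamma$ and the following shifts:
\begin{itemize}
\item $G$ from $P_i/E_i$ to $v_1$ on $[-r,r]$;
\item $g_j$ from $v_1$ to $v_j$ on $[-r,r]$, for $j\in J\setminus\{1\}$;
\item $G'$ from $v_1$ to $2\rho$ on $[-r,0]$.
\end{itemize}
The hypotheses of the lemma hold by the choice of~$\rho$. With a fresh
tuple $x$ of variables for this level, impose $x\in Q$ and
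\begin{align}
x_1&\le G(t-P_i/2,\ m_i),\label{eq:c1}\\
x_j&\le\max\big(a_j,\ g_j(x_1,m_i)\big)
 &&\text{for }j\in J\setminus\{1\},\label{eq:c2}\\
x_j&\le h_{v_j}(m_i)&&\text{for }j\notin J,\label{eq:c3}\\
m_{i+1}&\le\max\Big(h_{2\rho}(m_i),\
 \min\big(h_{2\rho}(m_i),G'(x_1,m_i)\big)+r\Big).\label{eq:c4}
\end{align}
Finally, let $f$ be given by Lemma~\ref{lem:sat} for $u=2P_d$. Let $h$ be
the circuit $h_\gamma$ for $E=E_d$ and $\gamma=2^{1-d}$, so that
$h(kE_d)=2kP_d$. Add the constraints
\begin{equation}\label{eq:c5}
\begin{gathered}
m_0\le0,\qquad0\le t\le P_0-P_d/2,\qquad0\le y\le2^du,\\
y\le h(m_d)+P_d,\qquad t+\tfrac34P_d\le f(y).
\end{gathered}
\end{equation}
The instance $\Phi'$ of $\CspM(\Gamma)$ is obtained from $\Phi$ by
replacing the constant $0$ with a variable $z\in Z_\delta$. It can be
constructed in polynomial time.

\emph{One level.} Suppose that $m_i=kE_i$ for an integer $0\le k<2^i$, and
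put $s=kE_i\in[0,1]$. Then the right-hand sides above have the following
values.
\begin{itemize}
\item If $t-P_i/2=kP_i+\tau$ with $|\tau|\le r$, then the right-hand side
of~\eqref{eq:c1} is $sv_1+\tau$.
\item If $x_1=sv_1+\theta$ with $|\theta|\le r$, then \eqref{eq:c2}
and~\eqref{eq:c3} say exactly that $x\le\ell(s,\theta)$. Here we use
$a_j\le-\eta\le sv_j+\theta$ for $j\in J$.
\item The right-hand side of~\eqref{eq:c4} always lies between $2kE_{i+1}$
and $(2k+1)E_{i+1}$. It takes the upper value if $x_1\ge sv_1$, and the
lower value if $x_1\le sv_1-r$.
\end{itemize}

\emph{If $\varphi$ is satisfiable, then so is $\Phi'$.} Take $K$ from
Lemma~\ref{lem:sat}, and set
\[
t=(K+\tfrac14)P_d,\qquad y=(2K+1)P_d,\qquad
k_i=\lfloor t/P_i\rfloor,\qquad m_i=k_iE_i.
\]
Then $k_0=0$, $k_d=K$, and $f(y)\ge(K+1)P_d$, so \eqref{eq:c5} holds.

At level $i$, write $t-P_i/2=k_iP_i+\tau$. Then $0<|\tau|\le P_i/2$. If
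$\tau>0$, then $k_{i+1}=2k_i+1$. In this case take $x=\ell(s,\theta)\in Q$
with $0\le\theta\le\tau$, using Lemma~\ref{lem:normal}(b). If $\tau<0$,
then $k_{i+1}=2k_i$, and we take $x=a$. In both cases
\eqref{eq:c1}--\eqref{eq:c4} hold.

So $\Phi$ has a solution. By regularity, adding $\kappa\eps$ to all its
values for a small $\eps>0$ gives a solution of $\Phi'$ with
$z=\kappa\eps$.

\emph{If $\Phi'$ is satisfiable, then so is $\varphi$.} Take a solution,
with $z=\kappa\eps$ and $0\le\eps\le\delta$, and subtract $z$ from all
values. We get a solution of $\Phi$ with $Q$ replaced by $Q'=Q-z\one$. The
relation $Q'$ has head $1$, and Lemma~\ref{lem:normal}(a) gives
\begin{equation}\label{eq:gap}
\ell(s,\theta)\notin Q'\qquad
\text{for }s\in[0,1]\text{ and }-\eta\le\theta<-\xi.
\end{equation}
Put $k_i=\lfloor(t+\xi)/P_i\rfloor$, so that $0\le k_i<2^i$. We prove
$m_i\le k_iE_i$ by induction on~$i$. The case $i=0$ is in~\eqref{eq:c5}.

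Assume the bound for $i$. By monotonicity, \eqref{eq:c1}--\eqref{eq:c4}
remain true when $m_i$ is replaced by $k_iE_i$. If $k_{i+1}=2k_i+1$, then
\eqref{eq:c4} gives the bound for $i+1$ at once. Otherwise $k_{i+1}=2k_i$,
and
\[
t-P_i/2=k_iP_i+\tau\qquad\text{with}\qquad
-r\le-P_i/2-\xi\le\tau<-\xi.
\]
By~\eqref{eq:c1} we have $x_1=sv_1+\theta$ with $\theta<-\xi$, where
$s=k_iE_i$. If $\theta\ge-r$, then $x\le\ell(s,\theta)$, with equality in
the head coordinate. This gives $\ell(s,\theta)\in Q'$, contrary
to~\eqref{eq:gap}. So $x_1<sv_1-r$, and \eqref{eq:c4} gives
$m_{i+1}\le2k_iE_{i+1}$. This completes the induction.

Now \eqref{eq:c5} yields $y\le2k_dP_d+P_d\le2(t+\xi)+P_d$, and therefore
\[
y/2\le t+\tfrac58P_d<t+\tfrac34P_d\le f(y).
\]
By Lemma~\ref{lem:sat}, $\varphi$ is satisfiable.
\end{proof}

\section{The Dichotomy}
\label{sec:dichotomy}
\noindent
A \emph{slice} of $R$ is a set of the form $\{z\mid p+z\one\in R\}$. Slices
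are pp-definable from $R$ and max-atoms. For $\sigma$ in the list
\[
+\infty,\quad-\infty,\quad0^+,\quad0^-,\quad0,
\]
let $R^\sigma$ be the set of all $p$ such that $p+z\one\in R$ for all $z$
near~$\sigma$. In the five cases, ``near'' means sufficiently large,
sufficiently negative, sufficiently small and positive, sufficiently small
and negative, and equal to~$0$.

If $R$ is semilinear, then so is $R^\sigma$, and
$(R^\sigma)^\sigma=R^\sigma$. Every head of $R$ is a head of $R^\sigma$.
The relations $R^{\pm\infty}$ are invariant under adding multiples of
$\one$. We call $R$ \emph{$\sigma$-stable} if $R\subseteq R^\sigma$. Every
relation is $0$-stable, and if $R$ is $\sigma$-stable, then so is
each~$R_k$.

\begin{observation}\label{obs:stable}
Consider an instance that consists of max-atoms and $\sigma$-stable
relations. Replacing any occurrences of relations $R$ by $R^\sigma$ does
not change its satisfiability.
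\end{observation}
\begin{proof}
Every solution of the old instance solves the new one. A solution of the
new instance, translated by $z\one$ with $z$ near $\sigma$, solves the old
one.
\end{proof}

\begin{theorem}\label{th:criterion}
Let $\Gamma$ be a finite set of semilinear relations. Let $\sigma$ be the
first entry of the list above for which all relations of $\Gamma$ are
$\sigma$-stable. Put
\[
\Delta=\{R^\sigma\mid R\in\Gamma\},\qquad
\Theta=\{(R_k)^\sigma\mid R\in\Delta,\ 1\le k\le\operatorname{arity}(R)\},
\]
where $(R_k)^\sigma$ has head~$k$. If all relations in $\Delta$ are
max-closed and no relation in $\Theta$ has a ramp, then $\CspM(\Gamma)$
reduces to games. Otherwise it is $\NP$-complete. It is decidable which
case applies.
\end{theorem}
\begin{proof}
Decidability follows from quantifier elimination and
Lemma~\ref{lem:walls}.

Suppose that the condition holds. In an instance over $\Gamma$, replace
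each relation $R$ by $R^\sigma$. Then replace each $R\in\Delta$ by the
conjunction of the $R_k$, and each $R_k$ by $(R_k)^\sigma$. By
Observation~\ref{obs:stable}, this reduces $\CspM(\Gamma)$ to
$\CspM(\Theta)$, and Theorem~\ref{th:tame} applies.

Suppose that the condition fails. Each $R_k$ is pp-definable from $R$ and
$\le$. So, by Observation~\ref{obs:stable}, the problem
$\CspM(\Gamma\cup\Delta\cup\Theta)$ has a many-one reduction to
$\CspM(\Gamma)$. We distinguish three cases.

\emph{Case $\sigma=\pm\infty$.} By Observation~\ref{obs:invariant}, no
relation in $\Theta$ has a ramp. So some relation in $\Delta$ is not
max-closed. By Theorem~\ref{th:maximal} with $\kappa=0$, the problem
$\CspM(\Delta\cup\{\{0\}\})$ is $\NP$-hard. As $\Delta$ is translation
invariant, the constant $0$ can be replaced by a fresh variable. So
$\CspM(\Delta)$ is $\NP$-hard.

\emph{Case $\sigma=0^\pm$.} Some relation in $\Gamma$ is not
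$+\infty$-stable, so it has a nonempty slice that is bounded above.
Likewise, some nonempty slice is bounded below. Take the downward closure
of the first slice and the upward closure of the second, translate them,
and intersect. For any rationals $c<c'$, this gives a pp-definition of
polynomial size of an interval with endpoints $c$ and~$c'$. So $\Gamma$ is
$\kappa$-anchored for $\kappa=\pm1$, where we choose the sign of~$\sigma$.
The relations in $\Delta\cup\Theta$ are $\kappa$-regular, so
Theorem~\ref{th:maximal} applies to $\Gamma\cup\Delta\cup\Theta$.

\emph{Case $\sigma=0$.} Intervals are pp-definable as in the previous case.
Since some relation in $\Gamma$ is not $0^+$-stable, there is a slice that
contains $0$ and is disjoint from $(0,\eps)$ for some $\eps>0$. Its
intersection with an interval with endpoints $-1$ and $\eps/2$ has maximum
$0$. So $(-\infty,0]$ is pp-definable. Symmetrically, so is $[0,\infty)$.
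Thus $\Gamma$ is $0$-anchored, and Theorem~\ref{th:maximal} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The dichotomy is Theorem~\ref{th:criterion}. If $\{0\}\in\Gamma$, then
$\sigma=0$, so $\Delta=\Gamma$ and $\Theta$ consists of the relations
$R_k$. If all relations of $\Gamma$ are tame, then Theorem~\ref{th:tame}
applies. If some $R\in\Gamma$ is not tame, then $R$ is not max-closed or
some $R_k$ has a ramp. In that case $\CspM(\Gamma)$ is $\NP$-complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Max-atoms have pp-definitions of polynomial size in $\Gamma_t$
\cite[Observation~3.6]{BM}. For completeness, here is an argument. For
$\lambda\in[0,1]$ with denominator $2^e$, the inequality
$x\le(1-\lambda)y+\lambda z$ is defined by a chain of $O(e+1)$
constraints~$S_3$. Let $p$ and $q>0$ be integers with $|p|,q\le2^e$. Then
$x\le y+p/q$ holds if and only if there is $w$ with
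\[
w\le(1-q2^{-e})\,x+q2^{-e}y,\qquad
x\le(1-|p|2^{-e})\,w+|p|2^{-e}(w\pm1),
\]
where $\pm$ is the sign of~$p$.

Hence $\Csp(\Gamma)$ and $\CspM(\Gamma)$ are polynomial-time equivalent.
Simple stochastic games reduce to $\Csp(\Gamma_t)$, as noted in~\cite{BM};
an explicit reduction is in~\cite[Section~3]{BLS}. The claim now follows
from Theorem~\ref{th:main}.
\end{proof}

\end{document}
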